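\documentclass[aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\bnqr}{$\beta$-NQR}
\newcommand{\STO}{SrTiO$_3$}
\newcommand{\Li}{$^8$Li}
\newcommand{\Fpar}{F$_{\parallel}$}
\newcommand{\Fperp}{F$_{\perp}$}

\begin{document}
\title{Near Surface Order Parameter of \STO\ from Zero and Weak Field
$\beta$-Detected Nuclear Quadrupole Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show theoretically that $\beta$-detected nuclear quadrupole
  resonance (\bnqr) of \Li\ is a linear probe of the order parameter
  of \STO, the octahedral rotation $\varphi$. The site previously
  thought to remain axial in the tetragonal phase has a field gradient
  asymmetry $\eta\propto\varphi$. For point charges $\eta=7.0\varphi$,
  about 70 times the strain effect to which the loss of polarization
  has been attributed. An exact solution of the spin dynamics shows
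  how measurements below 1~mT give the amplitude of the near surface
  order and the domain populations. For ideal tetragonal domains, the
  observed polarization of $1/3$ excludes random orientation: at least
  half of the probed volume must have its $c$-axis along the
  polarization.
\end{abstract}

\maketitle

Strontium Titanate (\STO) is the standard example of a crystal with a
soft-mode structural transition \cite{Cowley}. Below
$T_c^{\rm bulk}\approx105$~K, neighboring TiO$_6$ octahedra rotate in
opposite senses about the tetragonal $c$-axis. The angle $\varphi$ is
the order parameter, and the strain
$\epsilon=c/a-1\propto\varphi^2$ is a secondary effect. In the bulk,
electron spin resonance measures $\varphi$ directly
\cite{Unoki,Muller}, giving $1.4^\circ$ at 77~K and $2.1^\circ$ at
4.2~K. Near the surface, local information comes from $\beta$-detected
nuclear quadrupole resonance (\bnqr) of implanted \Li\
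\cite{Salman04}. Salman {\it et al.} \cite{Salman06} found that the
zero field polarization starts to fall at $T^*\approx150$~K and levels
off near $1/3$ below 75~K. They inferred an enhanced transition
temperature and randomly oriented domains. Later work found that $T^*$
is independent of depth between 10 and 200~nm
\cite{Smadella,Salman11} and, with the help of x-ray diffraction,
attributed it to static tetragonal regions extending microns into the
crystal \cite{Salman11}. In these studies \Li\ signals that the
symmetry has been lowered, but it gives no value of $\varphi$. Their
interpretation rests on a model containing only the strain, in which
two of the three \Li\ sites become non-axial and depolarize.

In this paper we show that it is the third site which depolarizes,
because it couples to $\varphi$ in first order. We solve its spin
dynamics exactly in a longitudinal field and obtain two ways of
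measuring the order parameter: a resonance doublet whose separation
gives $|\varphi|$, and a sum rule for the mean square rotation that is
independent of static local magnetic fields. Applied to the published
data, the theory accounts for the saturation of the resonance
frequency and overturns the inference of random domains. We report no
new measurements.

We use the geometry of Ref.~\cite{Salman06}, with the polarization
along a cubic axis $z$ lying in the surface. \Li\ has spin $I=2$,
lifetime $\tau=1.21$~s and gyromagnetic ratio $\gamma=6.30$~kHz/mT. It
stops at a face center (F) of the cube of Ti ions
\cite{MacFarlane,Salman04}, where the electric field gradient (EFG)
$V_{ij}$ of the cubic phase is axial about the face normal. As in the
earlier work, we assume that the three F sites are equally occupied
and treat the EFG as static, so that $\varphi$ means the rotation
averaged over phonons. We neglect the slow spin-lattice relaxation.
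Spins at the sites with normals $x$ and $y$ precess at quadrupolar
frequencies, and a weak field restores only a smooth baseline, of
second order in the field. The signal therefore comes from the site
with normal $z$. Following Ref.~\cite{Salman06}, we call it \Fpar\ in
a domain with $c\parallel z$ and \Fperp\ otherwise. In a field
$B\parallel z$,
\begin{equation}\label{Ham}
{\cal H}/h=\nu_q\left[I_z^2-2+\frac{\eta}{3}(I_x^2-I_y^2)\right]
-\nu_L I_z ,
\end{equation}
where $\eta=(V_{xx}-V_{yy})/V_{zz}$, $\nu_L=\gamma B$ and
$3\nu_q\simeq230$~kHz.

The dependence of $\eta$ on the rotation follows from symmetry. We
place \Li\ at the origin and measure lengths in units of $a/2$. Its
nearest neighbors are O at $(\pm1,0,0)$ and $(0,\pm1,0)$, Sr at
$(0,0,\pm1)$, and Ti at $(\pm1,\pm1,0)$. Let
$(\varphi_x,\varphi_y,\varphi_z)$ be the rotation of the octahedron at
$(1,1,0)$. This is an axial vector, and it acquires an extra minus
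sign under any operation that exchanges the two sublattices of
octahedra. The mirrors $x\to-x$ and $y\to-y$ and the fourfold rotation
about $z$ exchange them, while the mirror $z\to-z$ does not. Hence
$\varphi_z$ is even under all three mirrors and odd under the fourfold
rotation, exactly like $x^2-y^2$. Similarly, $\varphi_x$ and
$\varphi_y$ have the parities of $xz$ and $yz$. To first order,
\begin{equation}\label{Sym}
\eta=\kappa\varphi_z,\qquad V_{xz}\propto\varphi_x,\qquad
V_{yz}\propto\varphi_y .
\end{equation}
At \Fpar\ the rotation deforms the square of oxygen ions around \Li\
into a rhombus, and $\eta$ is linear in $\varphi$. At \Fperp\ it only
tilts the EFG in first order, so $\eta$ is of order $\varphi^2$.
Equation~(\ref{Sym}) survives any lattice relaxation around \Li\ that
preserves the site symmetry and depends smoothly on $\varphi$. Linear
couplings of this kind are familiar from bulk magnetic resonance
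\cite{Muller,Rigamonti}, and the \Li\ site has been examined in the
distorted perovskites LaNiO$_3$ and LaAlO$_3$ \cite{Karner}. The term
$\kappa\varphi_z$ is nevertheless absent from
Refs.~\cite{Salman06,Salman11}.

First, we calculate the polarization. That $\eta$ mixes the states
$|\pm m\rangle$ was noted in Ref.~\cite{Salman04}; here we need the
solution for large $\eta$ and in a field. Let the beam have
populations $n_m$. The difference between the signals for opposite
helicities is proportional to
\begin{equation}\label{Signal}
2(n_2-n_{-2})\,p_2(t)+(n_1-n_{-1})\,p_1(t),
\end{equation}
with $p_m(0)=1$, because Eq.~(\ref{Ham}) does not connect even and odd
$m$. We write $R_m$ for the average of $p_m$ with weight
$e^{-t/\tau}/\tau$, and set $\Gamma=1/2\pi\tau=0.13$~Hz. The odd block
is a two level system with coupling $\eta\nu_q$. Its levels and
polarization are given by
\begin{equation}\label{Odd}
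-\nu_q\pm\sqrt{\nu_L^2+\eta^2\nu_q^2},\quad
1-R_1=\frac{\eta^2\nu_q^2}{\eta^2\nu_q^2+\nu_L^2+\Gamma^2/4}.
\end{equation}

For the even block we use the basis
$|{\rm a}\rangle,|{\rm s}\rangle,|0\rangle$, where
$|{\rm s}\rangle,|{\rm a}\rangle=(|2\rangle\pm|{-2}\rangle)/\sqrt2$.
Measured from $2\nu_q$, the Hamiltonian is
\begin{equation}\label{Even}
H=\begin{pmatrix}0&-b&0\\-b&0&g\\0&g&-E\end{pmatrix},
\end{equation}
with $b=2\nu_L$, $E=4\nu_q$ and $g=2\eta\nu_q/\sqrt3$. At $B=0$ the
upper doublet is split by the positive root of $\Delta(E+\Delta)=g^2$,
\begin{equation}\label{Delta}
\Delta=2\nu_q\left(\sqrt{1+\eta^2/3}-1\right)\simeq\eta^2\nu_q/3 .
\end{equation}
(The expression $3\eta^2\nu_q$ in Ref.~\cite{Salman06} corresponds to
omitting the factor $1/3$ in Eq.~(\ref{Ham}).) With
$\sigma=I_z/2=|{\rm a}\rangle\langle{\rm s}|+
|{\rm s}\rangle\langle{\rm a}|$, we have
$p_2=\frac12{\rm Tr}[\sigma(t)\sigma]$. Let $|l\rangle$, $l=1,2,3$, be
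real eigenvectors of $H$ in order of decreasing energy. For
$\{j,k,l\}=\{1,2,3\}$, let $\nu_l$ be the spacing between levels $j$
and $k$. Then
$p_2=1-\sum_{j<k}\sigma_{jk}^2(1-\cos2\pi\nu_lt)$. Since
$[H,\sigma]=g(|0\rangle\langle{\rm a}|-|{\rm a}\rangle\langle0|)$, the
product $\nu_l\sigma_{jk}$ is $\pm g$ times a $2\times2$ minor of the
orthogonal matrix of eigenvectors. This minor equals the complementary
element $\langle{\rm s}|l\rangle$ up to sign. Therefore, exactly,
\begin{align}
1-p_2(t)&=g^2\sum_l\langle{\rm s}|l\rangle^2\,
\frac{1-\cos2\pi\nu_lt}{\nu_l^2},\label{Pt}\\
1-R_2&=g^2\sum_l
\frac{\langle{\rm s}|l\rangle^2}{\nu_l^2+\Gamma^2}.\label{R}
\end{align}

One term dominates these sums. The eigenvalues $\mu$ satisfy
$(\mu+E)(\mu^2-b^2)=g^2\mu$. Write the lowest as $-E-\delta$, and put
$u=\delta/(E+\delta)$ and $v=b^2/(E+\delta)^2$. Then
$\delta(E+\delta)(1-v)=g^2$, so $\Delta\le\delta\le\Delta/(1-v)$. The
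other two eigenvalues have sum $\delta$ and product $-b^2(1-u)$. The
components of $|3\rangle$ are in the ratio
$b/(E+\delta):1:-g/\delta$. It follows that
\begin{equation}\label{Third}
\nu_3^2=\delta^2+4b^2(1-u),\quad
g^2\langle{\rm s}|3\rangle^2=\frac{\delta^2}{1+u\frac{1+v}{1-v}} .
\end{equation}
The $l=3$ term of Eq.~(\ref{R}) thus lies between
$L/[1+u(1+v)/(1-v)]$ and $L/[(1-v)^2(1-u^2)]$, where
\begin{equation}\label{Lor}
L=\frac{\Delta^2}{\Delta^2+\Gamma^2+(4\gamma B)^2}.
\end{equation}
By eigenvalue interlacing the upper two levels lie at or above $-|b|$,
so the remaining terms add up to at most $g^2/(E-|b|)^2$. For
$|\eta|\le0.3$ and $|B|\le1$~mT we have $u<0.008$ and $v<0.002$, and
hence
\begin{equation}\label{Bound}
0.99\,L\le1-R_2\le1.01\,L+\eta^2/10 .
\end{equation}
The same estimates in Eq.~(\ref{Pt}) give, throughout this range,
\begin{equation}\label{Short}
1-p_2(t)\le1.01\times2\pi^2\Delta^2t^2+\eta^2/5 .
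\end{equation}

To find the size of $\eta$ we use the point charge model of
Ref.~\cite{Salman06}, now including the oxygen displacements. The
crystal consists of five cubic nets of period 2, which we label by one
of their ions: Sr$^{2+}$ (001), Ti$^{4+}$ (110), and O$^{2-}$ (100),
(010) and (111). Consider a net of unit charges through
$(1,\boldsymbol\rho_0)$, where $\boldsymbol\rho=(y,z)$, in a
neutralizing background. The backgrounds cancel when the nets are
added. We Fourier transform each plane of constant $x$ and sum the
geometric series over planes \cite{deWette}. For $|x|<1$ the potential
is
\begin{equation}\label{U}
U=\frac{\pi x^2}{4}+\frac{\pi}{2}\sum_{{\bf G}\ne0}
\frac{\cosh Gx}{G\sinh G}
\cos[{\bf G}\cdot(\boldsymbol\rho-\boldsymbol\rho_0)],
\end{equation}
where ${\bf G}=\pi(m,n)$ with integers $m,n$. If the charges alternate
in sign along all three axes, it is instead
\begin{equation}\label{W}
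W=\frac{\pi}{2}\sum_{\bf G}\frac{\sinh Gx}{G\cosh G}
\cos[{\bf G}\cdot(\boldsymbol\rho-\boldsymbol\rho_0)],
\end{equation}
with $m,n$ half odd integers. A staggered displacement ${\bf w}$ of a
net of charge $q$ changes its potential by
$q[-{\bf w}\cdot\nabla W+\frac12({\bf w}\cdot\nabla)^2U]$ to second
order. To include strain, we give the net half periods $d_x,d_y,d_z$.
In Eq.~(\ref{U}) this divides the first term by $d_xd_yd_z$ and the
sum by $d_yd_z$, and replaces ${\bf G}$ by $\pi(m/d_y,n/d_z)$ and
$\sinh G$ by $\sinh Gd_x$. With subscripts on $U$ and $W$ denoting
derivatives at the origin, we define
$M_{ij}=\partial(d_xd_yd_zU_{ii})/\partial d_j$. Differentiation shows
that $M$ is symmetric, and its rows sum to zero by scale invariance.

\begin{table}[t]
\caption{Lattice sums
$\frac{\pi}{2}\sum_{\bf G}\cos({\bf G}\cdot\boldsymbol\rho_0)
F/\sinh G$ for three nets. The ${\bf G}=0$ term is $\pi/2$ in the
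first row and zero in the others. Terms with $G\le6\pi$ suffice for
the digits shown. The other nets follow by permuting axes.}
\label{Sums}
\begin{ruledtabular}
\begin{tabular}{lcrrr}
 & $F$ & (100) & (110) & (111)\\
\hline
$U_{xx}$ & $G$ & 4.284 & 1.065 & 0.524\\
$U_{xxxx}$ & $G^3$ & 47.47 & & $-4.66$\\
$U_{yyzz}$ & $G_y^2G_z^2/G$ & 5.02 & & 2.33\\
$M_{xy}$ & $G_y^2(G\coth G-1)/G$ & 4.019 & $-2.331$ & $-0.734$\\
$M_{yz}$ & $-G_y^2G_z^2(G\coth G+1)/G^3$ & $-1.157$ & 0.868 & $-0.734$
\end{tabular}
\end{ruledtabular}
\end{table}

The required sums are listed in Table~\ref{Sums}, apart from
\begin{align}
S_1&=W^{100}_{xxx}=\frac{\pi}{2}\sum_{\bf G}\frac{G^2}{\cosh G}
=12.54,\nonumber\\
S_2&=W^{111}_{xyz}=\frac{\pi}{2}\sum_{\bf G}
\frac{G_yG_z\sin G_y\sin G_z}{\cosh G}=2.40 .
\end{align}
Other derivatives follow from the symmetry of each net together with
$\nabla^2U=\pi/2$ and $\nabla^2W=0$. As a check, $8(U_{xx}-\pi/6)$
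equals 30.08 for (100) and 4.33 for (110), the known perovskite dipole
sums \cite{Slater}. In the cubic phase,
\begin{equation}
V_{zz}=V_0=4U^{100}_{xx}-8U^{110}_{xx}+2\pi/3=10.71 .
\end{equation}

At \Fpar\ the rotation displaces the (100) net by $\varphi\hat x$ and
the (010) net by $-\varphi\hat y$. Each contributes $3S_1\varphi$ to
$V_{xx}-V_{yy}$, for a total of $75.2\varphi$. The four nearest oxygen
ions alone give $72\varphi$.

At \Fperp, with $c\parallel x$, the (100) net moves by
$-\varphi\hat z$ and the (111) net by $-\varphi\hat y$. In first order
this gives $V_{xz}=(S_1-2S_2)\varphi=7.74\varphi$. In second order
$V_{ii}$ changes by $-\varphi^2(U^{100}_{zzii}+U^{111}_{yyii})$, which
is $(21.41,-0.36,-21.05)\varphi^2$ for $i=x,y,z$. Diagonalization then
transfers $2V_{xz}^2/3V_0=3.73\varphi^2$ from the $x$ to the $z$
eigenvalue. It also tilts the axis by $0.48\varphi\lesssim1^\circ$,
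which reduces the polarization by a negligible amount, of the order of
the tilt squared.

The strain enters through the charge weighted sum ${\cal M}$ of the
matrices $M$, for which
\begin{align}
{\cal M}_{xz}&=4M^{110}_{yz}-2M^{100}_{yz}-2M^{111}_{yz}
=7.25,\nonumber\\
{\cal M}_{xy}&=2M^{100}_{yz}-4M^{100}_{xy}+4M^{110}_{xy}
-2M^{111}_{xy}\nonumber\\
&=-26.25 .
\end{align}
A stretch $\epsilon$ along $j$ changes $V_{ii}$ by
$({\cal M}_{ij}-V_{ii})\epsilon$. At \Fperp\ it adds
$-({\cal M}_{xz}+2{\cal M}_{xy})\epsilon$ to $V_{xx}-V_{yy}$, and it
makes $V_{zz}$ larger than at \Fpar\ by $3{\cal M}_{xz}\epsilon$.
Collecting terms,
\begin{align}
\eta_\parallel&=7.03\,\varphi,\label{EtaPar}\\
\eta_\perp&=4.23\,\epsilon+1.68\,\varphi^2,\label{EtaPerp}\\
(\nu_\perp-\nu_\parallel^0)/\nu_q&=2.03\,\epsilon-1.62\,\varphi^2 .
\label{Shift}
\end{align}
Here $\nu_\perp$ is the value of $\nu_q$ at \Fperp, and
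$\nu_\parallel^0$ is the value at \Fpar\ computed from strain alone.

The largest asymmetry found in Ref.~\cite{Salman06},
$\eta_\perp\approx0.35\%$, corresponds to
$\epsilon=8.3\times10^{-4}$. Combining this with the low temperature
angle $\varphi=2.1^\circ$, we obtain
\begin{align}
\eta_\parallel&=0.26, & \Delta_\parallel&=1.7~{\rm kHz},\nonumber\\
\eta_\perp&=0.0058, & \Delta_\perp&=0.9~{\rm Hz}.\label{Numbers}
\end{align}
By Eq.~(\ref{Short}), the $m=\pm2$ polarization at \Fperp\ falls by
less than 1\% in the first 20~ms, whatever the weak field. This site
cannot produce a missing initial amplitude. In fact, by
Eq.~(\ref{Lor}), a field of $0.5~\mu$T holds its polarization to
within 1\% over the \Li\ lifetime. At \Fpar, in contrast, the
polarization precesses in less than a millisecond, and $67~\mu$T is
needed to restore half of it. Relaxation of the lattice around \Li\
will change the coefficients in Eqs.~(\ref{EtaPar})--(\ref{Shift}).
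However, $\eta_\parallel/\eta_\perp\propto1/\varphi$ by symmetry, and
this ratio would have to fall by a factor of 40 to reverse the
assignment.

The resonance provides further information. The measured frequency
$3\nu_q$ saturates near 100~K and follows $3\nu_\parallel^0$, and this
was taken as confirmation that \Fpar\ is the surviving site
\cite{Salman06}. Equation~(\ref{Shift}) shows that the rotation almost
cancels the effect of strain at \Fperp. The values above give
$\epsilon=0.62\varphi^2$. At 77~K, close to the lowest temperature at
which the line was seen, strain alone would put the \Fperp\ line
0.17~kHz above $3\nu_\parallel^0$. The rotation lowers it by 0.22~kHz.
It therefore lies within about 0.05~kHz of the curve that describes
the data, with no parameter adjusted.

A weak field should reveal the missing \Fpar\ resonance. For
$4\nu_L\gg\Delta$, which holds at 0.5~mT, Eq.~(\ref{Bound}) shows that
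the polarization of this site is restored. A transverse rf field
connects $|+2\rangle$ to the two levels of Eq.~(\ref{Odd}), with
relative strengths $1\pm\nu_L/(\nu_L^2+\eta^2\nu_q^2)^{1/2}$. The
result is a doublet centered near $3\nu_q-2\nu_L$. Its two lines share
their upper level, so their separation is exactly
\begin{equation}\label{Doublet}
D=2\sqrt{\nu_L^2+\eta^2\nu_q^2},\qquad \eta=\kappa\varphi_z .
\end{equation}
Thus $(D^2-4\nu_L^2)^{1/2}$ is linear in the order parameter, with a
predicted slope of 19~kHz per degree. At low temperature
$D\approx40$~kHz, compared with a room temperature linewidth of
1.7~kHz \cite{Salman06b}. One measurement on a crystal of known
$\varphi$ would calibrate $\kappa$ and remove the dependence on the
point charge model.

We now turn to the region between $T_c^{\rm bulk}$ and $T^*$. Optical
\cite{Mishina} and x-ray \cite{Salman11} experiments also find order
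there, and the x-ray work indicates that it is inhomogeneous. The zero
field loss alone cannot measure its amplitude, because $B$ in
Eq.~(\ref{Lor}) includes a local field $B_{\rm loc}$, which we treat
as static. (Transverse components affect the $m=\pm2$ doublet only in
second order.) The magnetic Sr and Ti isotopes set a scale
$\mu_0\mu_N/4\pi a^3\approx8~\mu$T. For $B_{\rm loc}=5~\mu$T, half of
the $m=\pm2$ polarization is lost at $\varphi_z\approx0.6^\circ$, but
half of the $m=\pm1$ polarization is lost at only $0.003^\circ$. An
onset temperature by itself therefore says little about the size of
the distortion.

A field scan removes this ambiguity. Recovery of polarization in a
longitudinal field is well known for muons \cite{Hayano}, and so is
the quenching of integer spins by $\eta$ \cite{Leppelmeier}. Here the
local field only translates the Lorentzian of Eq.~(\ref{Lor}), so the
area of the dip does not depend on it. For \textsl{any} joint
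distribution of $\Delta$ and $B_{\rm loc}$,
\begin{equation}\label{Area}
A=\int\langle L\rangle\,dB=\frac{\pi}{4\gamma}
\left\langle\frac{\Delta^2}{\sqrt{\Delta^2+\Gamma^2}}\right\rangle .
\end{equation}
The quantity in brackets differs from $\Delta$ by at most $\Gamma/2$.
Equations~(\ref{Sym}) and (\ref{Delta}) then give
\begin{equation}\label{Rule}
A\simeq\frac{\pi\kappa^2\nu_q}{12\gamma}\langle\varphi_z^2\rangle
=48~\mu{\rm T}\times
\frac{\langle\varphi_z^2\rangle}{(1^\circ)^2},
\end{equation}
to which the \Fperp\ sites add at most about $0.1~\mu$T. A scan over
$\pm1$~mT contains about 96\% of the area even at
$\varphi=2.1^\circ$. The small terms with $l\ne3$ in Eq.~(\ref{R})
join the baseline. The $m=\pm1$ signal must be removed, which by
Eq.~(\ref{Signal}) can be done using two beams of different known
populations. In the wings,
$\langle L\rangle\to\langle\Delta^2\rangle/(4\gamma B)^2$, which gives
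$\langle\varphi_z^4\rangle$. By the Cauchy--Schwarz inequality, the
fraction of the probed volume with $\varphi_z\ne0$ is at least
$\langle\varphi_z^2\rangle^2/\langle\varphi_z^4\rangle$, with equality
when all such regions have the same amplitude. A scan can thus
separate a weak uniform rotation from a few strongly rotated regions,
at each implantation depth.

The sum rule also constrains zero field data. If $B_{\rm loc}$ is
independent of the rotation and its probability density is at most
$1/B_0$, then $\langle L\rangle\le A/B_0$ at every applied field. With
the rough estimate $B_0\sim10~\mu$T, a 30\% loss of the $m=\pm2$
polarization requires an rms rotation of at least $0.25^\circ$.

Finally, we consider the orientation of the domains at low
temperature. Let $w_z$ be the fraction of the probed volume with
$c\parallel z$, and let $p_0$ be the initial polarization relative to
its room temperature value. Let $f$ be the weight of the second term
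of Eq.~(\ref{Signal}) at $t=0$. The populations quoted as realistic in
Ref.~\cite{Salman06b}, $(n_2,n_1,n_0)=(0.65,0.2,0.15)$, give $f=2/15$.
More generally, $n_2\ge1/2$ implies $n_1-n_{-1}\le n_2-n_{-2}$ and
hence $f\le1/3$. The $m=\pm2$ polarization survives in the fraction
$1-w_z$ where the site is \Fperp, and no other contribution to the
non-oscillating signal is negative. To within 1\%, therefore,
\begin{equation}\label{Plateau}
p_0\ge(1-f)(1-w_z).
\end{equation}
Random domains, $w_z=1/3$, give $p_0\ge0.58$ for $f=2/15$ and
$p_0\ge0.44$ for $f=1/3$. Both exceed the observed value. Instead,
$p_0\approx1/3$ requires $w_z\gtrsim0.6$ for the realistic beam, and
$w_z\gtrsim1/2$ for any beam with $n_2\ge1/2$. Unequal domain
populations have been seen near the surface of other \STO\ crystals
\cite{Merz}.

This conclusion can be tested by turning the crystal through $90^\circ$
about its surface normal. Since $w_y\le1-w_z$, Eq.~(\ref{Plateau})
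predicts $p_0\ge1-f-1/3\approx0.53$ in the new orientation, whereas
the earlier interpretation predicts $1/3$ again. Moreover,
Eqs.~(\ref{Doublet}) and (\ref{Rule}) give $\varphi$ and
$w_z\varphi^2$, so the two orientations determine all three domain
populations. A second value of $1/3$ would mean that \Li\ does not
sample ideal domains evenly, for example because defects or the \Li\
ion itself induce a rotation about the site axis. The disappearance of
the resonance below 75~K \cite{Salman06}, which neither site
assignment predicts for ideal domains, leaves this possibility open.
In neither case is the value $1/3$ evidence of random orientation.

In conclusion, \Li\ \bnqr\ in \STO\ responds linearly to the
octahedral rotation, at the site previously thought to be unaffected
by the transition. Equations~(\ref{Doublet}) and (\ref{Rule}) turn the
technique from an indicator of lowered symmetry into a measurement of
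the near surface order parameter, and Eq.~(\ref{Plateau}) corrects the
domain populations deduced from it. We have not determined why the
loss begins at 150~K, but a field scan would show how large the
rotations are at that temperature and how much of the crystal they
occupy. The linear coupling requires only that neighboring octahedra
in the plane of the site rotate in opposite senses, so it should be
present in other tilted perovskites in which \Li\ occupies the F site.

\begin{thebibliography}{99}
\bibitem{Cowley} R.A. Cowley, Phil. Trans. R. Soc. London A
{\bf 354}, 2799 (1996).
\bibitem{Unoki} H. Unoki and T. Sakudo, J. Phys. Soc. Jpn. {\bf 23},
546 (1967).
\bibitem{Muller} K.A. M\"uller and W. Berlinger, Phys. Rev. Lett.
{\bf 26}, 13 (1971).
\bibitem{Salman04} Z. Salman {\it et al.}, Phys. Rev. B {\bf 70},
104404 (2004).
\bibitem{Salman06} Z. Salman {\it et al.}, Phys. Rev. Lett. {\bf 96},
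147601 (2006). Formulas and values are quoted from
arXiv:cond-mat/0511526.
\bibitem{Smadella} M. Smadella {\it et al.}, Physica B {\bf 404}, 924
(2009).
\bibitem{Salman11} Z. Salman {\it et al.}, Phys. Rev. B {\bf 83},
224112 (2011).
\bibitem{MacFarlane} W.A. MacFarlane {\it et al.}, Physica B
{\bf 326}, 209 (2003).
\bibitem{Rigamonti} A. Rigamonti, Adv. Phys. {\bf 33}, 115 (1984).
\bibitem{Karner} V.L. Karner {\it et al.}, arXiv:1906.07878;
``Quadrupolar split resonance of $^8$Li in LaAlO$_3$,'' 15th
International Conference on Muon Spin Rotation, Relaxation and
Resonance (2022).
\bibitem{deWette} The method of planewise summation is that of
B.R.A. Nijboer and F.W. de Wette, Physica {\bf 24}, 422 (1958), and
F.W. de Wette, Phys. Rev. {\bf 123}, 103 (1961).
\bibitem{Slater} J.C. Slater, Phys. Rev. {\bf 78}, 748 (1950).
\bibitem{Salman06b} Z. Salman {\it et al.}, arXiv:cond-mat/0511356.
\bibitem{Mishina} E.D. Mishina {\it et al.}, Phys. Rev. Lett.
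{\bf 85}, 3664 (2000).
\bibitem{Hayano} R.S. Hayano {\it et al.}, Phys. Rev. B {\bf 20}, 850
(1979).
\bibitem{Leppelmeier} G.W. Leppelmeier and E.L. Hahn, Phys. Rev.
{\bf 141}, 724 (1966).
\bibitem{Merz} T.A. Merz {\it et al.}, Appl. Phys. Lett. {\bf 108},
182901 (2016).
\end{thebibliography}

\end{document}
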